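\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sw}{\operatorname{Sweep}}
\newcommand{\Rd}{\operatorname{Round}}
\newcommand{\COPY}{\mathsf{Copy}}
\newcommand{\INC}{\mathsf{Inc}}
\newcommand{\DEC}{\mathsf{Dec}}
\newcommand{\enc}[1]{\langle #1\rangle}

\title{On Backward Product of Euclidean Contractions:\\
The Lagarias--Wang Tower Is Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
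We study backward products of matrices that do not increase the Euclidean
norm. Lagarias and Wang proved in 1995 that the stability of a finite set of
such $n\times n$ matrices can be read off from its products of bounded length.
Their bound is a tower of exponentials of height about $n$. We show that a
tower of height proportional to $n$ is necessary, already for two rational
matrices. The proof is phrased in the zero-flow language
that Touri and Nedi\'c developed for stochastic chains. We also
show that deciding the stability of two rational contractions is
\textsc{Tower}-complete, so that this decidable problem has no algorithm of
elementary running time. Finally, we apply the results to the ergodicity of
unital quantum channels and to the pathwise observability of switched systems.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite set of square matrices is absolutely asymptotically stable, or simply
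\emph{stable}, if all of its infinite backward products converge to zero. In
many applications some norm is known not to increase, and the question is
whether it must eventually decrease. For a single Euclidean contraction $A$ of
order $n$, the answer is due to Pt\'ak~\cite{Ptak}: either $\|A^n\|<1$ or $A$
has spectral radius one. For sets of matrices, Gurvits~\cite{Gurvits} and
Lagarias and Wang~\cite{LW} asked whether instability is always witnessed by a
finite product of spectral radius at least one. This finiteness conjecture
fails in general~\cite{BM,HMST}. It holds for contractions of a polytope norm
and of the Euclidean norm~\cite{Gurvits,LW}.

The known bounds in these two cases are very different. For a polytope norm,
the length of the products to be examined is at most the number of faces of
the unit ball. For stochastic matrices this gives an exponential bound, which
is tight~\cite{CHJ}, and the associated decision problem is NP-hard~\cite{BO}.
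For $m$ Euclidean contractions of order $n$, the bound of Lagarias and Wang is
the number $t_n$ defined by
\begin{equation}\label{eq:LW}
t_0=0,\qquad t_{r+1}=t_r+m^{t_r}.
\end{equation}
Their work left open the true order of growth. We know of no later improvement
of this tower and of no superexponential lower bound. The Euclidean case is a
basic one, since it covers every switched linear system with a common
non-strict quadratic Lyapunov function.

Here, we determine the growth up to a constant factor in the height of the
tower. Our flow viewpoint follows the work of Touri and Nedi\'c~\cite{TN} on doubly
stochastic matrices, which are Euclidean contractions of a special kind. They
showed that the only obstruction to ergodicity is a \emph{regular sequence},
that is, a moving index set of constant cardinality, across which the total
flow is finite. Under arbitrary switching, this amounts to a cycle in a
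\emph{zero-flow graph} with at most $2^n$ vertices. Their main tool is a
time-dependent change of coordinates, the \emph{rotational transformation}.

For general contractions, index sets become subspaces. There are infinitely
many of these, and we use them to store counters. The difficulty is that a
counter stored on a few coordinates constrains nothing when the state vanishes
on those coordinates. Storing it on all coordinates multiplies the dimension
at each level of the tower, and gives height only $\log n$. We obtain linear
height by a diagonal rotation, similar in form to their transformation.
It preserves the flow, and it forces
every nonzero state to become, and to remain, visible on a bounded number of
coordinates.

Several other ingredients have precedents. Nested counters are the standard
source of non-elementary lower bounds~\cite{Stockmeyer}. The need to control a
machine from every initial configuration appears in Hooper's
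work~\cite{Hooper}. Words are stored in products of rotations in~\cite{AW}, and
borrowing occupied memory and restoring it later is the idea of catalytic
computation~\cite{BCKLS}. Our reduction to two matrices is a norm-preserving
variant of the one in~\cite{BTmortal}. The undecidability result
of~\cite{BTbounded} concerns boundedness of products, which is automatic for
contractions.

We prove the following, where $c>0$ is an absolute constant and $\tow(j)$ is a
tower of $j$ twos.
(1)~There is a stable pair of rational $n\times n$ contractions with a product
of length at least $\tow(\lfloor cn\rfloor)$ and norm one, for every large $n$.
(2)~There is an unstable pair for which every product of spectral radius one
has at least that length.
(3)~Deciding the stability of two rational contractions is
\textsc{Tower}-complete.
(4)~The lower bounds in (1) and (3) extend to the ergodicity of two unital
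quantum channels, and to pathwise observability with two modes.

Section~\ref{sec:flow} relates stability to zero flow and recalls the upper
bound. Section~\ref{sec:sweep} shows how to store and rewrite words, and
Section~\ref{sec:complexity} derives the complexity result.
Section~\ref{sec:rotation} uses the diagonal rotation to prove the
lower bound of linear height. The applications are in Section~\ref{sec:appl},
and Section~\ref{sec:conclusion} concludes.

\subsection{Notation and Basic Terminology}

We write $[d]=\{1,\dots,d\}$, $\exp_0(x)=x$, $\exp_{j+1}(x)=2^{\exp_j(x)}$ and
$\tow(j)=\exp_j(1)$. All norms are Euclidean or induced by the Euclidean norm.
A matrix $A$ is a \emph{contraction} if $\|A\|\le1$, and a \emph{partial
isometry} if $A^*A$ is an orthogonal projection. For a chain $\{A(k)\}$ we put
$A(k:s)=A(k-1)\cdots A(s)$. The reversal of a word $u$ is denoted by $u^R$.

We work over $\C$ and pass to real matrices at the end. A vector or matrix is
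\emph{rational} if its entries lie in $\mathbb{Q}(\ii)$. Let $\nu$ be the
valuation of $\mathbb{Q}(\ii)$ at the prime $2+\ii$, whose residue field has
five elements. For a rational vector put $\nu(x)=\min_j\nu(x_j)$. A nonempty
sum of nonzero vectors with pairwise distinct valuations is nonzero. We fix
\[
\zeta=\frac{2+\ii}{2-\ii},\qquad
e=\begin{pmatrix}1\\0\end{pmatrix},\qquad
H=\frac1{1+\ii}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
D=\begin{pmatrix}1&0\\0&\zeta\end{pmatrix}.
\]
Then $|\zeta|=1$, $\nu(\zeta)=1$ and $\nu(1+\ii)=0$. The matrices $H$ and $D$
are unitary, and $H^8=I$. Since $\zeta$ is not a root of unity, the unit
vectors $h_q=D^qHe$, $q\in\mathbb{Z}$, are pairwise nonparallel. The letter $C$
denotes absolute constants.

\section{Stability and Zero Flow}\label{sec:flow}

In this section we express stability in terms of flow and define the two
lengths to be estimated. We allow the switching to be constrained by a graph,
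and then show how to remove the constraint.

\subsection{Stable Systems}

The \emph{flow} of a vector $x$ under a contraction $A$ is
$\|x\|^2-\|Ax\|^2$. It vanishes exactly on the subspace $\ker(I-A^*A)$.

\begin{definition}
A \emph{system} is a finite directed multigraph with a space $\C^{d(q)}$ at
each node $q$, and a contraction from $\C^{d(q)}$ to $\C^{d(q')}$ labelling
each edge $q\to q'$. Its \emph{size} is the number of edges, and its
\emph{dimension} is $\max_q d(q)$.
\end{definition}

In every system that we construct, the labels are partial isometries. For a
finite path $p$, let $A_p$ be the backward product of its labels, and let
\[K(p)=\ker(I-A_p^*A_p).\]
The vectors of $K(p)$ are said to \emph{survive} $p$, and $p$ is
\emph{lossless} if $K(p)\ne\{0\}$, that is, if $\|A_p\|=1$. The \emph{action}
of $p$ is the restriction of $A_p$ to $K(p)$. Since norms never increase, the
action of a concatenation is the composition of the actions as partial maps.
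A vector survives an infinite path if it survives all of its prefixes.

\begin{definition}
A system is \emph{stable} if no nonzero vector survives an infinite path,
whatever the initial node.
\end{definition}

Along an infinite path the subspaces $K(p)$ decrease, so they are eventually
constant. By K\"onig's lemma, a system is therefore stable if and only if its
lossless paths have bounded length. A finite set of contractions is a system
with one node, whose paths we call words. For such a set, the definition thus
agrees with the one in Section~\ref{sec:intro}.

\subsection{Regular Sequences of Subspaces}

Consider the sets of at most $m$ real $n\times n$ contractions. Let
$\kappa(n,m)$ be the least $t$ such that, in every stable set, all products of
length $t$ have norm less than one. Let $\pi(n,m)$ be the least $t$ such that
every unstable set has a nonempty product of length at most $t$ and spectral
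radius one. We recall the known bound, with a proof in the language
of~\cite{TN}.

\begin{theorem}[Lagarias and Wang~\cite{LW}]\label{thm:upper}
For $m\ge2$, both $\kappa(n,m)$ and $\pi(n,m)$ are at most
$t_n\le\exp_{n-1}(2m)$.
\end{theorem}

\begin{proof}
Suppose that no nonempty product of length at most $t_n$ has spectral radius
one. We show by induction that $\dim K(p)\le n-r$ for all words $p$ of length
$t_r$. This is clear for $r=0$. Let $r<n$, and suppose that the word
$p=(A(0),A(1),\dots)$ of length $t_{r+1}$ has $\dim K(p)\ge n-r$. The subspaces
$S(k)=A(k:0)K(p)$ form a regular sequence: they all have the same dimension.
For $0\le k\le m^{t_r}$, let $p_k$ be the subword of length $t_r$ that starts
at time $k$. Then $S(k)\subseteq K(p_k)$, with equality by the induction
hypothesis. Two of these subwords coincide, so $S(s)=S(k)$ for some $s<k$.
Hence $A(k:s)$ maps a nonzero subspace isometrically onto itself and has
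spectral radius one, a contradiction.

The case $r=n$ shows that all products of length $t_n$ have norm less than
one, which gives both bounds. Finally, $t_1=1$ and
$2mt_{r+1}\le2^{2mt_r}$ for $r\ge1$.
\end{proof}

\subsection{Reduction to Two Matrices}

\begin{lemma}\label{lem:free}
Consider a system of dimension $d$ with nodes $1,2,\dots$, and pad its labels
with zeros to order $d$. To each edge $q\to q'$ with label $A$, assign the
matrix $A\otimes h_{q'}h_q^*$ of order $2d$. A nonempty word in these matrices
is lossless if and only if its edges form a lossless path.
\end{lemma}

\begin{proof}
The vectors that survive $A\otimes h_{q'}h_q^*$ are the $y\otimes h_q$ with $y$
surviving $A$, and their images are $Ay\otimes h_{q'}$. The $h_q$ are pairwise
nonparallel, so a nonzero image can survive only edges that leave $q'$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\M=\{B_1,\dots,B_m\}$ be rational partial isometries of order $d$. There
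is a pair of real rational partial isometries of order $4md$ such that:
\begin{enumerate}[(a)]
\item The pair is stable if and only if $\M$ is stable.
\item If $\M$ has a lossless word of length $t$, then so does the pair.
\item If the pair has a product of length $t\ge1$ and spectral radius one,
then $\M$ has such a product of length between $1$ and $2mt$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $(\C^d)^{2m}$, let $X$ move component $j$ to position $j+1$ and annihilate
the last component. Let $Y$ annihilate the first $m$ components and, for
$j\in[m]$, multiply component $m+j$ by $B_j$ and move it to position $j$.
Distinct components are never added. Hence $X$ and $Y$ are partial isometries,
and a vector survives a word if and only if each of its components does.

Since $X$ is nilpotent, a nonzero component that survives an infinite word is
multiplied by infinitely many of the $B_j$. Conversely, any sequence of the
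$B_j$ can be applied to one component by inserting suitable powers of $X$. This
proves (a) and (b). For (c), take an eigenvector with an eigenvalue of modulus
one. The product permutes the positions of its nonzero components, so one of
them returns to its place after at most $2m$ repetitions. That component is an
eigenvector of a nonempty product of at most $2mt$ matrices $B_j$, with an
eigenvalue of modulus one.

Finally, regard $\C^{2md}$ as $\mathbb{R}^{4md}$. This preserves products,
adjoints, norms and spectral radii.
\end{proof}

\section{Sweeps and Truncations}\label{sec:sweep}

We now build systems in which a vector survives only if the switching sequence
rewrites a stored word correctly. Rewriting is done by a loop, and a smaller
counter prevents this loop from running forever.

\subsection{Storing a Word}

Let $g_0=HD$ and $g_1=\diag(1,-1)HD$. For a binary word $u=u_1\cdots u_\ell$,
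put $g_u=g_{u_1}\cdots g_{u_\ell}$ and $[u]=g_ue$. For a larger alphabet, we
first code the letters by distinct binary words of a common positive length.

Let $y\in\C^d$, and let $J\subseteq[d]$ be a set of coordinates, called a
\emph{window}, with complement $\bar J$. We store $u$ on this window by forming
\[
\enc{y;J,u}=(y_J\otimes[u])\oplus y_{\bar J}
\ \in\ V_J=(\C^J\otimes\C^2)\oplus\C^{\bar J}.
\]
In particular, $\enc{y;\emptyset,u}=y$.

\begin{lemma}\label{lem:store}
If $\enc{y;J,u}=\enc{y';J,u'}$, then $y=y'$. If moreover $y_J\ne0$, then
$u=u'$.
\end{lemma}

\begin{proof}
It suffices to show that $[u]$ and $[u']$ are nonparallel for distinct binary
words. The matrices $g_0$ and $g_1$ act on the slope $z=x_2/x_1$ of a vector by
$z\mapsto\pm(1-\zeta z)/(1+\zeta z)$. If $\nu(z)\ge0$, the image has valuation
zero and residue $1$ or $-1$, respectively. The slope of $e$ is $0$. Thus the
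slope of $[u]$ shows whether $u$ is empty and, if it is not, determines its
first letter. We cancel that letter and use induction.
\end{proof}

\subsection{Rewriting a Word}

A \emph{module} is a system with an entry node that has no incoming edges, and
a different exit node that has no outgoing edges. A path from the entry to the
exit is a \emph{through-path}. An \emph{automaton} is a module in which all
nodes carry the same space and all labels are unitary. An automaton with a
cycle is never stable, which motivates the next definition.

\begin{definition}
An \emph{$L$-truncation} of an automaton $\A$ is a module $\B$ with the same
entry and exit spaces such that:
\begin{enumerate}
\item[(T1)] The action of every through-path of $\B$ is a restriction of the
action of a through-path of $\A$.
\item[(T2)] For every through-path $p$ of $\A$ of length at most $L$, some
through-path of $\B$ has the same action as $p$ and is at least as long.
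\item[(T3)] $\B$ is stable.
\end{enumerate}
\end{definition}

A \emph{transducer} $T$ is a finite graph with an entry and an exit as above,
whose edges are labelled by pairs of letters. We write $(u,v)\in T$ if some
through-path spells the pair of words $(u,v)$. Every relation between nonempty
words of equal length that can be checked by reading both words in parallel
with finite memory has this form. Over the binary alphabet we use $\COPY$
($v=u$), $\INC$ ($v=u+1$) and $\DEC$ ($v=u-1$). Here words are read as binary
numbers of a fixed length, and overflow is not allowed.

Let $J,J'\subseteq[d]$ and $G=J\cup J'$. We define an automaton $\PP(J,J',T)$
on the space
\[(\C^G\otimes\C^2\otimes\C^2)\oplus\C^{\bar G}.\]
Its graph is that of $T$. An edge $(\alpha,\beta)$ acts as the identity on
$\C^{\bar G}$, and as $g\otimes g'$ on the copy of $\C^2\otimes\C^2$ indexed by
$j\in G$. Here $g=g_\alpha^{-1}$ if $j\in J$ and $g'=g_\beta$ if $j\in J'$;
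otherwise the respective factor is $I$.

A \emph{pass} consists of an opening edge, this automaton, and a closing edge.
The opening edge is the inclusion of $V_J$ that sends the component $x_j$ to
$x_j\otimes e$ for $j\in J$, and to $x_j\,e\otimes e$ for $j\in G\setminus J$.
The closing edge is the adjoint of the inclusion of $V_{J'}$ that sends $x_j$
to $e\otimes x_j$ for $j\in J'$, and to $x_j\,e\otimes e$ for
$j\in G\setminus J'$. The module $\Sw(J,J',T)$ is the pass for $(J,J',T)$
followed by the pass for $(J',J',\COPY)$, with $\COPY$ taken over the alphabet
of $T$.

\begin{lemma}\label{lem:sweep}
Replace the two automata in $\Sw(J,J',T)$ by modules.
\begin{enumerate}[(a)]
\item Suppose that these modules satisfy (T1). Then every vector that survives
a through-path has the form $\enc{y;J,u}$. Its image is $\enc{y;J',v}$ for some
word $v$, and we may take $(u,v)\in T$ if $y_J\ne0$.
\item Suppose that they satisfy (T2). Then for every $(u,v)\in T$ with
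$|u|\le L$, some through-path maps $\enc{y;J,u}$ to $\enc{y;J',v}$ for all $y$.
\item If they satisfy (T3), then the sweep is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
A through-path of $\PP(J,J',T)$ that spells $(u,v)$ multiplies the first factor
by $g_u^{-1}$ for $j\in J$, and the second factor by $g_{v^R}$ for $j\in J'$.
Hence $x\in V_J$ survives the first pass exactly when $x_j$ is a multiple of
$[u]$ for all $j\in J$. The action of this pass is therefore
$\enc{y;J,u}\mapsto\enc{y;J',v^R}$. Likewise, the second pass has the action
$\enc{y;J',z}\mapsto\enc{y;J',z^R}$ for some word $z$. By
Lemma~\ref{lem:store}, the output of the first pass survives the second only
if $z=v^R$ or $y_{J'}=0$. In both cases the result is $\enc{y;J',v}$.

Under (T1), the actions are restrictions of these maps, and
Lemma~\ref{lem:store} gives (a). Choosing $z=v^R$ gives (b). For (c), an
infinite path eventually stays in one of the two modules.
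\end{proof}

\subsection{Truncation with a Full Window}

Our first construction stores the counter on all coordinates.

\begin{lemma}\label{lem:full}
Let $\A$ be a rational automaton of size $r\ge1$ on $\C^d\otimes\C^s$, with
labels of the form $I_d\otimes M$. For every $j\ge0$, it has a rational
$\exp_j(d)$-truncation of dimension at most $4^{j+1}ds$ and size at most
$C^{j+1}r$. The truncation can be computed in time polynomial in $2^j$ and the
description of $\A$.
\end{lemma}

\begin{proof}
Let $j=0$. Identify $\C^d$ with the first $d$ coordinates of $\C^{2d}$, and let
$Z$ be the nilpotent forward shift of $\C^{2d}$. The first edge is the isometry
$x\mapsto x\otimes h_0$ into $\C^{2d}\otimes\C^s\otimes\C^2$. It is followed by
a copy of $\A$ in which $I_d\otimes M$ is replaced by $Z\otimes M\otimes D$. At
the exit of this copy we attach a loop labelled $Z^*\otimes I\otimes D^{-1}$,
and a last edge whose label is the adjoint of the first.

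Nilpotency of $Z$ and $Z^*$ gives (T3). Consider a through-path with $t$ edges
of $\A$ and $t'$ loops. A nonzero vector survives it only if $h_{t-t'}$ is
parallel to $h_0$, that is, if $t=t'$. The backward shifts then undo the
forward shifts on every surviving vector, which gives (T1). If $t=t'\le d$,
every vector survives, which gives (T2).

Now assume the claim for $j$. Let $L=\exp_j(d)$, and let $J$ be the set of all
$ds$ coordinates. The new module consists of three parts in series:
\begin{enumerate}[(i)]
\item $\Sw(\emptyset,J,\COPY)$, which writes an arbitrary word.
\item A copy of $\A$ in which each label $A$ becomes $A\otimes I_2$. Every edge
that does not leave the entry is extended by its own copy of $\Sw(J,J,\INC)$.
\item $\Sw(J,\emptyset,\COPY)$, which erases the word.
\end{enumerate}
The automata in these sweeps have bounded size and satisfy the hypothesis with
$4s$ in place of $s$. We replace them by their $L$-truncations.

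Lemma~\ref{lem:sweep}(a) gives (T1). For (T2), write the word $0^L$. A
through-path of $\A$ of length at most $2^L$ needs at most $2^L-1$ increments,
and these are available by Lemma~\ref{lem:sweep}(b). For (T3), suppose that a
nonzero vector survives an infinite path. The path cannot stay in one sweep, so
it completes infinitely many sweeps of part (ii). Between them the vector is
$y\otimes[u]$ with $y\ne0$. Each sweep increases $u$ and preserves its length,
which is impossible.

Each level multiplies the dimension by four and the size by at most a
constant, and the construction is explicit.
\end{proof}

Lemmas~\ref{lem:sweep} and~\ref{lem:full} give the following.

\begin{corollary}\label{cor:sweep}
For every transducer $T$ and all $d\ge1$, $j\ge0$, there is a stable rational
module with entry and exit space $\C^d\otimes\C^2$ such that:
\begin{enumerate}[(a)]
\item A nonzero vector that survives a through-path has the form
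$y\otimes[u]$, and is mapped to $y\otimes[v]$ with $(u,v)\in T$.
\item Every such transition with $|u|\le\exp_j(d)$ is realized by a
through-path.
\end{enumerate}
Its dimension is at most $4^{j+2}d$. Its size is at most $C^{j+1}$ times the
total number of edges and letters of $T$.
\end{corollary}

\section{Complexity of Stability}\label{sec:complexity}

A function is \emph{elementary} if it can be computed in time bounded by a
tower of exponentials of fixed height. Following Schmitz~\cite{Schmitz},
\textsc{Tower} is the class of languages decidable in time $\tow(f(|x|))$ on
inputs $x$, for some elementary $f$. Completeness refers to elementary many-one
reductions. By the time hierarchy theorem, a \textsc{Tower}-hard problem has no
algorithm of elementary running time.

\begin{theorem}\label{thm:complexity}
Deciding whether a finite set of real rational contractions is stable is
\textsc{Tower}-complete. This remains true for pairs of partial isometries.
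\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, it suffices to test whether
$\det(I-A_p^*A_p)\ne0$ for all words $p$ of length $t_n$. Hence the problem is
in \textsc{Tower}.

For hardness, fix a deterministic one-tape Turing machine that decides a
language in time $\tow(f(|x|))$, where $f$ is elementary and $f(n)\ge n$. Given
an input $x$, consider words with two tracks, holding a configuration of the
machine and a binary number. Let $T$ allow two kinds of transitions:
\begin{enumerate}[(i)]
\item The configuration advances by one step, without the head leaving the
word, and the number increases by one.
\item An accepting configuration is replaced by the initial configuration on
$x$, padded with blanks to the same length, and the number is reset to zero.
\end{enumerate}
This relation has a transducer of size $O(|x|+1)$. Apply
Corollary~\ref{cor:sweep} with $d=1$ and $j=f(|x|)+2$, and identify the entry
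with the exit.

Suppose that a nonzero vector survives an infinite path. The module is stable,
so we obtain an infinite sequence of transitions of $T$ on words of one length.
Infinitely many of them are of kind (ii), and between two consecutive ones lies
an accepting computation on $x$. Conversely, suppose that $x$ is accepted.
Words of length $\tow(j)$ hold both the computation and its step count, so the
computation can be repeated forever.

Thus the system is stable if and only if $x$ is rejected.
Lemmas~\ref{lem:free} and~\ref{lem:pair} turn it into a pair of real rational
partial isometries. The reduction takes time polynomial in $2^j$ and $|x|$, and
\textsc{Tower} is closed under complement.
\end{proof}

\section{Necessity of a Tower of Linear Height}\label{sec:rotation}

In Lemma~\ref{lem:full}, a tower of height $j$ costs dimension about $4^j$. In
this section we use windows of at most twelve coordinates, so that each level
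adds only a constant to the dimension. By Lemma~\ref{lem:sweep}(a), the counter
is reliable whenever the state is nonzero on the window.

\subsection{Rotational Transformation}

Write $w\in(\C^4)^d$ in blocks $w^1,\dots,w^d$. A \emph{block matrix} of width
$d$ is a matrix $\diag(A_1,\dots,A_d)$ in which each $A_a$ has the form
$g\otimes g'$, with $g\in\{I,g_0^{-1},g_1^{-1}\}$ and $g'\in\{I,g_0,g_1\}$. For
$|\theta|=1$, let
\[R_\theta=\diag(\theta I_4,\theta^2I_4,\dots,\theta^dI_4).\]
This matrix commutes with all block matrices. Changing coordinates by its
powers resembles doing so by the
permutations in~\cite{TN}, so we use the same name. The rotational transformation of a chain $\{A(k)\}$
of block matrices is then
\begin{equation}\label{eq:rot}
B(k)=R_\theta^{k+1}A(k)R_\theta^{-k}=R_\theta A(k),
\qquad B(k:0)=R_\theta^kA(k:0).
\end{equation}

Next we define the windows. For $a\ne b$ in $[d]$, let $F_{a,b}$ be the unitary
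matrix that replaces $(w^b,w^a)$ by $(w^b+w^a,\,w^b-w^a)/(1+\ii)$ and fixes the
other blocks. If $a$ or $b$ lies outside $[d]$, put $F_{a,b}=I$. For $a\in[d]$,
let
\[
U_a=(F_{a-2,a-1}\cdots F_{1,2})\,(F_{a+2,a+1}\cdots F_{d,d-1}),
\]
where empty products equal $I$. The two groups of factors act on disjoint sets
of blocks, and
\begin{equation}\label{eq:move}
U_{a+1}=F_{a+2,a+1}^{-1}F_{a-1,a}\,U_a\qquad\text{for }1\le a<d.
\end{equation}
Block $a$ of $U_aw$ is $w^a$. Block $a-1$ is a combination of
$w^1,\dots,w^{a-1}$, and block $a+1$ is a combination of $w^{a+1},\dots,w^d$.
All coefficients in these combinations are powers of $(1+\ii)^{-1}$, so they
have valuation zero.

Let $J_a$ be the set of coordinates of the blocks $\{a-1,a,a+1\}\cap[d]$. We
call $w$ \emph{visible} if $(U_aw)_{J_a}\ne0$ for all $a\in[d]$.

\begin{lemma}\label{lem:visible}
Let $\{A(k)\}$ be block matrices, let $\theta=\zeta^3$, and fix
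$\epsilon\in\{1,-1\}$. Let $w(k+1)=R_\theta^\epsilon A(k)w(k)$, where $w(0)$ is
rational and nonzero. Then, for all large $k$, every vector $w$ with
$w^a\in\{w^a(k),w^a(k+1)\}$ for all $a$ is visible.
\end{lemma}

\begin{proof}
The set of nonzero blocks does not depend on $k$. The entries of $A_a(k)$ and
of its inverse have valuation at least $-1$. Hence, for each nonzero block,
\[\bigl|\nu(w^a(k+1))-\nu(w^a(k))-3\epsilon a\bigr|\le1.\]
For two nonzero blocks $a>b$, the quantity
$\epsilon\,(\nu(w^a(k))-\nu(w^b(k)))$ therefore increases by at least one at
each step. A single step changes each valuation by at most $3d+1$. So for large
$k$, the nonzero blocks of $w$ have pairwise distinct valuations. Each of the
three combinations in $(U_aw)_{J_a}$ is then nonzero if it involves a nonzero
block, and one of them does.
\end{proof}

\subsection{Truncation with a Bounded Window}

A \emph{block automaton} of width $d$ is an automaton whose labels are block
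matrices of width $d$. We truncate it using one rotation parameter for each
level. An inner rotation that is not undone could corrupt an outer counter. For
this reason we establish the three properties at different parameter values,
and choose the parameters only at the end.

\begin{lemma}\label{lem:window}
Let $\A$ be a block automaton of width $d$, and let $j\ge0$. There is a module
$\B_j(\A)$ of dimension at most $4(d+12j)$, whose labels are Laurent
polynomials over $\mathbb{Q}(\ii)$ in parameters $\theta_1,\dots,\theta_j$ of
modulus one, such that:
\begin{enumerate}[(a)]
\item (T1) holds when $\theta_1=\dots=\theta_j=1$.
\item (T2) holds with $L=\tow(j)$ for all values of the parameters.
\item For every infinite path, there are values of the parameters for which no
nonzero vector survives it.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$, keep only the edges of $\A$ that lead directly from the entry to the
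exit. Now assume the claim for $j$. Put $L=\tow(j)$ and $\theta=\theta_{j+1}$,
and write
\[E_a(w,u)=\enc{U_aw;J_a,u}.\]
A unitary matrix that acts only on the coordinates in $J_a$ also acts on
$V_{J_a}$, by tensoring with $I_2$. It changes neither the stored word nor
whether the state vanishes on the window.

\emph{Moves.} The \emph{move} from $a$ to $a+1$ consists of the edge
$F_{a-1,a}$, the module $\Sw(J_a,J_{a+1},\COPY)$, and the edge
$F_{a+2,a+1}^{-1}$. The move from $a+1$ to $a$ consists of $F_{a+2,a+1}$, the
module $\Sw(J_{a+1},J_a,\COPY)$, and $F_{a-1,a}^{-1}$. Each of these edges acts
inside the current window. By~\eqref{eq:move}, a move from $a$ to $b$ whose
sweep copies the word correctly takes $E_a(w,u)$ to $E_b(w,u)$.

\emph{Rounds.} Let $A=\diag(A_1,\dots,A_d)$ be a block matrix and let
$\epsilon\in\{-1,0,1\}$. The module $\Rd(A,\epsilon,T)$ starts with
$\Sw(J_1,J_1,T)$. Then, for $a=1,\dots,d$ in turn, it multiplies block $a$ by
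$\theta^{\epsilon a}A_a$ and, if $a<d$, moves to $a+1$. Finally it moves back
from $d$ to $1$, one position at a time. The multiplication of block $a$
commutes with $U_a$. Thus a round whose sweeps all work correctly performs
\begin{equation}\label{eq:round}
E_1(w,u)\ \longmapsto\ E_1(R_\theta^\epsilon Aw,\,v)
\end{equation}
with $(u,v)\in T$.

\emph{The module.} We form $\B_{j+1}(\A)$ from the following parts, in order:
\begin{enumerate}[(i)]
\item The edge $U_1$, followed by $\Sw(\emptyset,J_1,\COPY)$.
\item A copy of $\A$, in which an edge labelled $A$ is replaced by
$\Rd(A,0,\COPY)$ if it leaves the entry, and by $\Rd(A,1,\INC)$ otherwise.
\item A copy of $\Rd(I,-1,\DEC)$, attached as a loop at the exit of part (ii).
\item $\Sw(J_1,\emptyset,\COPY)$, followed by the edge $U_1^{-1}$.
\end{enumerate}
In every pass, the two windows together cover at most four blocks. Each of
their coordinates becomes a new block $\C^2\otimes\C^2$. The automaton $\PP$ of
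the pass is therefore a block automaton of width at most $d-4+16=d+12$. We
replace it by $\B_j(\PP)$. This completes the construction and gives the bound
on the dimension.

\emph{Proof of (b).} Let $p$ be a through-path of $\A$ of length $t\le2^L$. By
induction and Lemma~\ref{lem:sweep}(b), all sweeps can be performed correctly
on words of length $L$, for any parameters. Write $0^L$ in part (i) and follow
$p$ in part (ii). By~\eqref{eq:rot} and~\eqref{eq:round}, the input $w$ becomes
$E_1(R_\theta^{t-1}A_pw,u)$, where $u$ has the value $t-1$. Now perform $t-1$
rounds of part (iii), and then part (iv). The result is $A_pw$ for every $w$,
and the path has at least $t$ edges.

\emph{Proof of (a).} Let $\theta_1=\dots=\theta_j=1$, and leave $\theta$
arbitrary for the moment. By induction, Lemma~\ref{lem:sweep}(a) applies to
every sweep. This has the following consequence.
\begin{quote}
$(*)$ Every vector that survives a round has the form $E_1(w,u)$, and is mapped
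as in~\eqref{eq:round} for some word $v$. If $w$ and all its partial updates
during the round are visible, including the final one, then $(u,v)\in T$.
\end{quote}
In the same way, part (i) maps a surviving vector $w$ to some $E_1(w,u)$, and
part (iv) maps a surviving vector $E_1(w,u)$ to $w$. For $\theta=1$ we have
$R_\theta=I$, and (T1) follows.

\emph{Proof of (c).} If the infinite path eventually stays in one module
$\B_j(\PP)$, we apply the induction hypothesis to that tail. Otherwise the path
has a tail made of infinitely many complete rounds, which are either all of the
form $\Rd(A,1,\INC)$ or all of the form $\Rd(I,-1,\DEC)$. Choose
$\theta_1=\dots=\theta_j=1$ and $\theta=\zeta^3$.

Suppose that a nonzero vector survives this tail. The surviving vectors form
the kernel of a rational matrix, so we may take the vector to be rational. By
$(*)$, at the start of the $k$th round it equals $E_1(w(k),u(k))$, where $w(k)$
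is as in Lemma~\ref{lem:visible}. By that lemma and $(*)$, for all large $k$
the word $u(k+1)$ has the same length as $u(k)$ and equals $u(k)+\epsilon$.
The sign $\epsilon$ is fixed, so this is impossible.
\end{proof}

We now choose parameters that serve all paths at once. Call a matrix
\emph{basic} if it is a permutation matrix, applies $H$ to two coordinates, or
multiplies one coordinate by $0$, $-1$, $\zeta^{\pm1}$ or some
$\theta_j^{\pm1}$.

\begin{lemma}\label{lem:generic}
For every $k\ge2$ there are rational $\theta_1,\dots,\theta_k$ of modulus one
and a stable set of rational partial isometries of order $96k+8$ that has a
lossless word of length $\tow(k)$. The set has $k^{O(k)}$ members, and each is
a product of $k^{O(k)}$ basic matrices.
\end{lemma}

\begin{proof}
Let $\A$ have width one and three edges labelled $I$: an edge from the entry to
a middle node, a loop at that node, and an edge to the exit. By
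Lemma~\ref{lem:window}(b), the module $\B_k(\A)$ has a lossless path of length
$\tow(k)$ for all values of the parameters.

For a finite path $p$ of this module, let $f_p=\det(I-A_p^*A_p)$. Since
$\bar\theta_j=\theta_j^{-1}$, this is a Laurent polynomial in the parameters.
It vanishes at a point of the torus exactly when $p$ is lossless there. The
paths with $f_p\equiv0$ are closed under taking prefixes. By
Lemma~\ref{lem:window}(c), every infinite path has a prefix with
$f_p\not\equiv0$. K\"onig's lemma now gives a number $N$ such that
$f_p\not\equiv0$ for all paths of length $N$. The product of these finitely
many $f_p$ is a nonzero Laurent polynomial. The powers of $\zeta$ form an
infinite set, so the product is nonzero at a point whose coordinates are all
powers of $\zeta$. At that point the module is stable.

All automata in the recursion have bounded size and width $O(k)$. Each level
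consists of $O(k)$ copies of the next level and $O(k)$ further nodes and edges.
Thus there are $k^{O(k)}$ nodes and edges in total. After padding with zeros to
order $48k+4$, each label is a product of $k^{O(1)}$ basic matrices. Indeed,
the opening and closing edges are coordinate inclusions and projections, and
the other labels are built from $H$, $H^{-1}=H^7$ and diagonal factors of the
allowed kinds. Finally, apply Lemma~\ref{lem:free} and note that
$h_{q'}h_q^*=D^{q'}H\diag(1,0)H^{-1}D^{-q}$.
\end{proof}

\subsection{The Lower Bound for Two Matrices}

The set in Lemma~\ref{lem:generic} is too large for a direct use of
Lemma~\ref{lem:pair}. We therefore store its description as a word and run it
on a system of bounded size.

\begin{lemma}\label{lem:bounded}
There is an absolute constant $m_0$ such that, for every large $k$, some stable
set of at most $m_0$ rational partial isometries of order at most $Ck$ has a
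lossless word of length $\tow(k)$.
\end{lemma}

\begin{proof}
Take the matrices $B_1,\dots,B_r$ of Lemma~\ref{lem:generic}. Pad them with
zeros on $k$ spare coordinates, to order $d=97k+8$. Consider the following nine
\emph{gates} on $\C^d$: the cyclic shift of the coordinates; the transposition
of the first two; $H$ on the first two; multiplication of the first by $0$,
$-1$, $\zeta$ or $\zeta^{-1}$; and $\Theta^{\pm1}$, where $\Theta$ multiplies
the $j$th spare coordinate by $\theta_j$ for every $j$.

Each $B_i$ is a product of $k^{O(k)}$ gates. Indeed, every permutation is a
product of $O(d^3)$ gates, so the local gates can be applied to any
coordinates. We begin by annihilating the spare coordinates. To multiply a
coordinate by $\theta_j^{\pm1}$, we exchange it with the $j$th spare
coordinate, apply $\Theta^{\pm1}$, and exchange back. Let $z_i$ list the gates
of $B_i$ in their order of application, and put
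\[z=z_1\#z_2\#\cdots z_r\#.\]
For large $k$ we have $|z|\le\exp_2(d)$.

We use the alphabet consisting of the gates, the symbol $\#$, and a marked copy
of each. Take three nodes $q_0,q_1,q_2$ with the space $\C^d\otimes\C^2$, and
connect them as follows.
\begin{enumerate}[(i)]
\item An edge $q_0\to q_1$ is labelled by the orthogonal projection onto
$\C^d\otimes[z]$.
\item A sweep from $q_1$ to $q_2$ marks one letter of an unmarked word. This
letter is either the first one or follows a $\#$.
\item For each gate $\gamma$ there is a loop at $q_2$. It starts with a sweep
that requires exactly one mark, placed on a letter $\gamma$, and moves the mark
one place to the right. It ends with an edge labelled $\gamma\otimes I_2$.
\item A sweep from $q_2$ to $q_0$ requires exactly one mark, placed on a $\#$,
and removes it.
\end{enumerate}
These transducers do not depend on $k$. We realize the sweeps by
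Corollary~\ref{cor:sweep} with $j=2$. The resulting system has bounded size and
dimension at most $256d$.

Suppose that a nonzero vector survives an infinite path. The path cannot stay
in one sweep. Nor can it use only the loops at $q_2$, because the mark moves to
the right in a word of fixed length. So it uses edge (i) infinitely often.
Between two consecutive uses, $y\otimes[z]$ is mapped to $B_iy\otimes[z]$ for
some $i$, with no loss of norm. This contradicts the stability of
$\{B_1,\dots,B_r\}$, so the system is stable. On the other hand, every lossless
word in the $B_i$ is reproduced by a longer lossless path, by
Corollary~\ref{cor:sweep}(b). Lemma~\ref{lem:free} completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $n\ge1$ and $m\ge2$,
\[
\tow(\lfloor cn\rfloor)\ \le\ \kappa(n,m),\ \pi(n,m)\ \le\ \exp_{n-1}(2m).
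\]
The lower bounds are witnessed by pairs of real rational partial isometries.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Let $k$ be large, and let $\M$ be
the set in Lemma~\ref{lem:bounded}. Lemma~\ref{lem:pair} gives a stable pair of
order at most $Ck$ with a lossless word of length $\tow(k)$.

For $\pi$, let $x\ne0$ be a rational vector that survives a word of length
$\tow(k)$ in $\M$. The vectors along its trajectory are pairwise nonparallel,
since otherwise a product would have an eigenvalue of modulus one. Define the
\emph{distance} of such a vector as the least length of a word that $x$
survives and that maps $x$ to a multiple of it. There are at most $(m_0+1)^r$
words of length at most $r$. Hence some vector $x'$ of the trajectory has
distance
\[r\ge\frac{\tow(k-1)}{\log_2(m_0+1)}.\]

Add to $\M$ the rational partial isometry $B_0=x(x')^*/\|x\|^2$. It maps $x'$
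to $x$, so the enlarged set is unstable. Consider a nonempty product of
spectral radius one. A corresponding eigenvector survives the infinite
repetition of this product. Since $\M$ is stable, the product contains $B_0$.
Only multiples of $x'$ survive $B_0$. Thus, between two consecutive
occurrences of $B_0$ in the repetition, a nonzero multiple of $x$ is carried
without loss to a multiple of $x'$. The product therefore has length greater
than $r$. By Lemma~\ref{lem:pair}, we obtain an unstable pair of order at most
$Ck$ whose products of spectral radius one all have length at least
$r/(2m_0+2)\ge\tow(k-2)$.

Padding with zeros gives the lower bounds for all large $n$. After decreasing
$c$, they are trivial for the remaining $n$.
\end{proof}

The proof gives no useful bound on the bit length of the entries of these
pairs. This does not affect Theorem~\ref{thm:complexity}, which uses only the
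explicit construction of Lemma~\ref{lem:full}.

\section{Application to Quantum Channels and Observability}\label{sec:appl}

A \emph{unital quantum channel} is a completely positive map on square matrices
that preserves both the trace and the identity. It is the noncommutative
counterpart of a doubly stochastic matrix. Call a finite set of such channels
\emph{ergodic} if, along every switching sequence, every state converges to the
maximally mixed state. For doubly stochastic matrices of order $n$, the
corresponding property is decided by the zero-flow graph of~\cite{TN}, which
has at most $2^n$ vertices. The quantum case is very different.

We use the standard unitary dilation. For a real partial isometry $A$ of order
$n$, let
\begin{equation}\label{eq:dilation}
U_A=\begin{pmatrix}A&I-AA^T\\ I-A^TA&-A^T\end{pmatrix},\qquad
P_A=\begin{pmatrix}A^TA&0\\0&0\end{pmatrix}.
\end{equation}
Then $U_A$ is orthogonal, and $U_A(x,0)=(Ax,0)$ whenever $x$ survives $A$.

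\begin{theorem}\label{thm:quantum}
For all large $n$, there is an ergodic pair of unital channels on matrices of
order $2n+1$ under which some pure state remains pure for
$\tow(\lfloor cn\rfloor)-1$ steps of some switching sequence. Deciding
ergodicity is \textsc{Tower}-complete for pairs of unital channels given as
rational linear maps.
\end{theorem}

\begin{proof}
A unital channel is a contraction for the Hilbert--Schmidt norm, by the
Kadison--Schwarz inequality. Ergodicity means that the restrictions of the
channels to the traceless matrices form a stable set. Membership in
\textsc{Tower} follows as in Theorem~\ref{thm:complexity}.

Given a real partial isometry $A$, put $U=U_A\oplus1$, $P=P_A\oplus0$ and
$Q=I-P$, and define the unital channel
\[\Phi_A(X)=U\Bigl(PXP+\frac{\tr(QX)}{\tr Q}\,Q\Bigr)U^T.\]
The map in parentheses is the orthogonal projection onto the matrices
$Y+\lambda I$ with $Y=PYP$. So $X$ survives $\Phi_A$ exactly when it has this
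form. In that case $\Phi_A(X)=UYU^T+\lambda I$, and $\lambda$ is the last
diagonal entry of both $X$ and $\Phi_A(X)$.

By induction, a matrix $X$ with last diagonal entry $\lambda$ survives the
channels of a word $p$ if and only if the ranges of $X-\lambda I$ and of its
adjoint lie in $K(p)\oplus0$. Hence some nonzero traceless matrix survives if
and only if $p$ is lossless. A pair of partial isometries is therefore stable
if and only if its pair of channels is ergodic. Moreover, for a unit vector
$x\in K(p)\oplus0$, the state $xx^*$ remains pure along $p$. Now apply
Theorems~\ref{thm:complexity} and~\ref{thm:main}.
\end{proof}

Next, consider a switched system with outputs,
\[x(k+1)=U_{\sigma(k)}x(k),\qquad y(k)=C_{\sigma(k)}x(k).\]
It is \emph{pathwise observable} if, for some $t$, the first $t$ outputs
determine $x(0)$ along every known switching sequence $\sigma$. The least such
$t$ is its \emph{index}. Babaali and Egerstedt~\cite{BE} proved that this
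property is decidable, by bounding the index in terms of the dimension and the
number of modes. No such bound can be elementary.

\begin{corollary}
For all large $n$, there is a pathwise observable system of dimension $2n$,
with two modes and rational orthogonal dynamics, whose index is at least
$\tow(\lfloor cn\rfloor)$. Deciding pathwise observability is
\textsc{Tower}-hard for two modes.
\end{corollary}

\begin{proof}
To each matrix $A$ of a pair, assign the mode $(U_A,I-P_A)$
from~\eqref{eq:dilation}. The outputs along a nonempty word $p$ all vanish if
and only if $x(0)\in K(p)\oplus0$. Apply Theorems~\ref{thm:complexity}
and~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We extended the zero-flow viewpoint from doubly stochastic matrices to Euclidean
contractions, where moving subspaces can store nested counters. A rotational
transformation reduced the cost of each counter to a bounded number of
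dimensions. As a result, for every fixed $m\ge2$, the optimal lengths in the
theorem of Lagarias and Wang are towers of height $\Theta(n)$. We also showed
that the stability problem is \textsc{Tower}-complete, and transferred the
lower bounds to unital quantum channels and to pathwise observability. We did
not determine the best constant in the height of the tower.

\begin{thebibliography}{99}

\bibitem{AW} A.~Ambainis and J.~Watrous, ``Two-way finite automata with quantum
and classical states,'' \emph{Theoret. Comput. Sci.}, vol.~287, 2002.

\bibitem{BE} M.~Babaali and M.~Egerstedt, ``Pathwise observability and
controllability are decidable,'' in \emph{Proc. 42nd IEEE Conference on
Decision and Control}, 2003.

\bibitem{BO} V.~D. Blondel and A.~Olshevsky, ``How to decide consensus? A
combinatorial necessary and sufficient condition and a proof that consensus is
decidable but NP-hard,'' \emph{SIAM J. Control Optim.}, vol.~52, 2014.

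\bibitem{BTmortal} V.~D. Blondel and J.~N. Tsitsiklis, ``When is a pair of
matrices mortal?'' \emph{Inform. Process. Lett.}, vol.~63, 1997.

\bibitem{BTbounded} V.~D. Blondel and J.~N. Tsitsiklis, ``The boundedness of
all products of a pair of matrices is undecidable,'' \emph{Systems Control
Lett.}, vol.~41, 2000.

\bibitem{BM} T.~Bousch and J.~Mairesse, ``Asymptotic height optimization for
topical IFS, Tetris heaps, and the finiteness conjecture,'' \emph{J. Amer.
Math. Soc.}, vol.~15, 2002.

\bibitem{BCKLS} H.~Buhrman, R.~Cleve, M.~Kouck\'y, B.~Loff, and F.~Speelman,
``Computing with a full memory: catalytic space,'' in \emph{Proc. 46th ACM
Symposium on Theory of Computing}, 2014.

\bibitem{CHJ} P.-Y. Chevalier, J.~M. Hendrickx, and R.~M. Jungers, ``Tight
bound for deciding convergence of consensus systems,'' \emph{Systems Control
Lett.}, vol.~105, 2017.

\bibitem{Gurvits} L.~Gurvits, ``Stability of discrete linear inclusion,''
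\emph{Linear Algebra Appl.}, vol.~231, 1995.

\bibitem{HMST} K.~G. Hare, I.~D. Morris, N.~Sidorov, and J.~Theys, ``An
explicit counterexample to the Lagarias--Wang finiteness conjecture,''
\emph{Adv. Math.}, vol.~226, 2011.

\bibitem{Hooper} P.~K. Hooper, ``The undecidability of the Turing machine
immortality problem,'' \emph{J. Symbolic Logic}, vol.~31, 1966.

\bibitem{LW} J.~C. Lagarias and Y.~Wang, ``The finiteness conjecture for the
generalized spectral radius of a set of matrices,'' \emph{Linear Algebra
Appl.}, vol.~214, 1995.

\bibitem{Ptak} V.~Pt\'ak, ``Norms and the spectral radius of matrices,''
\emph{Czechoslovak Math. J.}, vol.~12, 1962.

\bibitem{Schmitz} S.~Schmitz, ``Complexity hierarchies beyond elementary,''
\emph{ACM Trans. Comput. Theory}, vol.~8, 2016.

\bibitem{Stockmeyer} L.~J. Stockmeyer, \emph{The Complexity of Decision
Problems in Automata Theory and Logic}, Ph.D. thesis, MIT, 1974.

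\bibitem{TN} B.~Touri and A.~Nedi\'c, ``On backward product of stochastic
matrices,'' \emph{Automatica}, vol.~48, 2012; arXiv:1102.0244.

\end{thebibliography}
\end{document}
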